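\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\N}{\mathscr N}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Obs}{\mathcal O}
\newcommand{\hM}{\widehat M}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fr}{\operatorname{freq}}

\begin{document}

\title[SRB measures for flows with domination]
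{SRB measures for flows with a dominated linear Poincar\'e flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a compact invariant set of a $C^1$ vector field over which the linear
Poincar\'e flow has a dominated splitting into any number of bundles, each one
dimensional, uniformly contracted or uniformly expanded. Singularities
satisfying an expansion condition of Lorenz type are allowed. We show that every
limit measure of Lebesgue almost every orbit in the basin has SRB components.
For $C^{1+\alpha}$ vector fields we give a criterion, valid for bundles of any
dimension, for finitely many physical measures to cover the basin. It applies to
every multi-singular hyperbolic vector field. The method also removes the slow
recurrence hypothesis from the basin covering theorem for non-uniformly
sectionally expanding flows.
\end{abstract}

\maketitle

\section{Introduction and main results}

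The theory of Sinai, Ruelle and Bowen describes almost every orbit of a smooth
uniformly hyperbolic system by finitely many invariant measures. Mi, You and
Zang \cite{MYZ} obtained two results in this direction for an attractor of a
flow with a partially hyperbolic splitting $E^{ss}\oplus E^c\oplus E^{uu}$. If
the vector field is $C^1$ and $\dim E^c=2$, the attractor carries an SRB
measure. If it is $C^2$ and $E^c$ is sectionally expanded with respect to every
Gibbs $u$-state, then finitely many physical measures cover the basin. Such
attractors contain no singularity. In this paper we extend both results to
splittings with any number of central bundles. We need neither $E^{uu}$ nor
$E^{ss}$, the set need not be an attractor, and it may contain singularities.

Let $X$ be a $C^1$ vector field on a closed Riemannian manifold $M$, with flow
$\phi_t$, and let $M^*=\{X\neq0\}$. As in \cite{MYZ}, an invariant probability
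is an \emph{SRB measure} if its entropy for $\phi_1$ is the integral of the sum
of the positive Lyapunov exponents. We replace each singularity $\sigma$ by its
unit tangent sphere $S_\sigma$, that is, we work on the compact space
\[
\hM=\{(x,u): u\in T_xM,\ \|u\|=1,\ X(x)=\|X(x)\|u\},
\]
which contains $M^*$ as an open subset. The flow lifts to $\hM$ through its
action on directions. Put $a_t(x,u)=\|D\phi_t(u)\|$ and $\N_{(x,u)}=u^\perp$.
The (extended) \emph{linear Poincar\'e flow} $\psi_t\colon\N\to\N$ is $D\phi_t$
followed by the orthogonal projection to $\N$; see \cite{LGW}.

For a compact invariant set $\Lambda\subset\hM$, let $B(\Lambda)$ be the set of
$x\in M^*$ whose $\omega$-limit set in $\hM$ lies in $\Lambda$. Let $\M(x)$ be
the set of limit points, as measures on $\hM$, of
$\frac1T\int_0^T\delta_{\phi_t(x)}\,dt$ when $T\to\infty$.

\begin{definition}\label{admissible}
Let $\N_\Lambda=\N^k\oplus\dots\oplus\N^1$, $k\ge1$, be a dominated splitting
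for $\psi_t$, with $\N^1$ the strongest bundle. It is \emph{admissible} if,
whenever $\Lambda\cap S_\sigma\ne\emptyset$, the singularity $\sigma$ is
nondegenerate (that is, $DX(\sigma)$ is invertible) and there is $\kappa\ge-1$
such that $a_t^{\kappa}\psi_t$ uniformly expands $\N^1$ over
$\Lambda\cap S_\sigma$.

An invariant measure on $\Lambda$ is \emph{unmixed} if, at almost every point of
$M^*$, the exponents in each $\N^i$ are all positive or all non-positive. The
choice may depend on $i$ and on the point.
\end{definition}

Without singularities every dominated splitting is admissible. The case
$\kappa=1$ is the expansion of area found at the singularity of the Lorenz
attractor. A measure is \emph{regular} if it gives full weight to $M^*$. We say
that $\mu$ \emph{has SRB components} if regular SRB measures have positive
weight in its ergodic decomposition.

\begin{theoremalph}\label{A}
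Let $X$ be $C^1$ and let $\Lambda$ have an admissible splitting. For Lebesgue
almost every $x\in B(\Lambda)$, every unmixed $\mu\in\M(x)$ has SRB components.

In particular, if $\Leb(B(\Lambda))>0$ and each $\N^i$ is one dimensional,
uniformly contracted or uniformly expanded, then $\Lambda$ supports a regular
ergodic SRB measure.
\end{theoremalph}

Theorem A of \cite{MYZ}, the flow version of a result of Crovisier, Yang and
Zhang \cite{CYZ}, is the case of a nonsingular attractor with
$\N=\N^s\oplus\N^c\oplus\N^u$ and $\dim\N^c=1$. Several one dimensional central
bundles were treated for diffeomorphisms by Cao, Mi and Yang \cite{CMY} in class
$C^2$, and by Burguet \cite{Bu} in class $C^{1+\alpha}$. To our knowledge the
$C^1$ statement is new even without singularities. The $C^1$ results of
\cite{BY,BLT} assume asymptotic expansion on a set of positive volume.

The hypotheses on the bundles and on the singularities are both needed. Take a
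surface flow with an attracting figure eight, formed by the two homoclinic loops
of a dissipative saddle. Here $\N$ is one dimensional, and the figure eight
carries no SRB measure. Suspending the time one map gives a nonsingular example
with a two dimensional bundle.

\medskip
The basin $B(\mu)$ of a measure $\mu$ is the set of points whose time averages
converge to $\mu$, and $\mu$ is \emph{physical} if $\Leb(B(\mu))>0$. A regular
measure is \emph{hyperbolic} if $\psi_t$ has no zero exponent. Following
Catsigeras and Enrich \cite{CE}, we call $\mu$ \emph{observable} if
\[
B(\Lambda,\V)=\{x\in B(\Lambda):\M(x)\cap\V\ne\emptyset\}
\]
has positive volume for every weak$^*$ neighborhood $\V$ of $\mu$. These
measures replace the Gibbs $u$-states, which are not defined without $E^{uu}$.

\begin{theoremalph}\label{B}
Let $X$ be $C^{1+\alpha}$, $0<\alpha<1$, and let $\Lambda$ have an admissible
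splitting.
\begin{enumerate}
\item For Lebesgue almost every $x\in B(\Lambda)$, either $x$ is in the basin of
an ergodic hyperbolic SRB measure, or every unmixed $\mu\in\M(x)$ has
non-hyperbolic SRB components.
\item Suppose that every observable measure is unmixed and has no non-hyperbolic
SRB components. Then there are finitely many observable measures. They are
ergodic, hyperbolic, SRB and physical, and their basins cover Lebesgue almost
all of $B(\Lambda)$.
\end{enumerate}
\end{theoremalph}

This contains Theorem B of \cite{MYZ} (Remark \ref{source}). The closest results
concern partially hyperbolic attractors of $C^{1+\alpha}$ diffeomorphisms.
Burguet \cite{Bu} proved finiteness and basin covering for one dimensional
central bundles when all ergodic SRB measures are hyperbolic. Cao and Mi
\cite{CM} proved them for bundles of any dimension when each ergodic Gibbs
$u$-state has exponents of one strict sign in each bundle. Our proofs also apply
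to diffeomorphisms (Remark \ref{diffeo}), and item (2) then contains both
results. Burguet obtained item (1) for \emph{some} $\mu\in\M(x)$ and asked
whether it holds for every $\mu$ \cite[Section 3]{Bu}. Item (1) answers this
question.

We give two applications to flows with singularities. The first concerns the
multi-singular hyperbolic vector fields of Bonatti and da Luz \cite{BdL}, as
defined in \cite{CdLYZ,CWYZ}. They form a $C^1$ open and dense subset of the
star vector fields.

\begin{corollaryalph}\label{C}
Every multi-singular hyperbolic vector field of class $C^{1+\alpha}$ has
finitely many physical measures, and their basins cover Lebesgue almost all of
$M$. Each of them is carried by a sink or is an ergodic hyperbolic SRB measure.
\end{corollaryalph}

Crovisier, Wang, Yang and Zhang \cite[Theorem A]{CWYZ} proved this for the
$C^\infty$ vector fields in a $C^1$ open and dense subset of the class.

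\begin{corollaryalph}\label{D}
Let $K\subset M$ be a compact invariant set whose singularities are
nondegenerate. Suppose that $T_KM=E^{ss}\oplus E^{cu}$ is dominated, with
$E^{ss}$ uniformly contracted and $\dim E^{cu}\ge2$. Let $\beta$ be a continuous
extension to $M$ of $\log\|\wedge^2(D\phi_1|_{E^{cu}})^{-1}\|$, let $c>0$, and
put
\[
\Gamma_c=\Big\{x\in M:\ \omega(x)\subset K,\quad
\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\beta(\phi_j(x))\le-c\Big\}.
\]
If $X$ is $C^1$ and $\Leb(\Gamma_c)>0$, then $K$ supports an ergodic hyperbolic
SRB measure with positive entropy. If $X$ is $C^{1+\alpha}$, the basins of
finitely many such measures cover Lebesgue almost all of $\Gamma_c$.
\end{corollaryalph}

Ara\'ujo, Salgado and Sousa \cite[Theorem B]{ASS} proved the covering statement
for attracting sets of $C^2$ vector fields, with $\limsup$ in place of $\liminf$
and assuming slow recurrence to the singularities. They also have existence
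results without slow recurrence; see \cite{ASS,AS}.

All of these statements rest on one inequality (Theorem \ref{ineq}). Take an
observable measure and a dominating bundle. The expansion supplied by the
ergodic components that have too little entropy cannot exceed the contraction
supplied by the remaining components. Otherwise typical orbits would approach
the former at a positive density of hyperbolic times, and each such visit has
very small conditional probability. Once lengths are divided by $\|X\|$, a
singularity is just one more source of components with zero entropy, so
recurrence to it needs no separate control.

Several tools are borrowed. The rescaling is due to Liao (see \cite{GY,WW}), and
the factors $a_t^\kappa$ are a form of the cocycles of \cite{BdL}. Hyperbolic
times and the density argument of \S\ref{s:phys} follow \cite{ABV,BV}. Entropy
bounds by volume estimates and Borel--Cantelli appear in \cite{CCE,CYZ}, and
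$C^1$ volume estimates between hyperbolic times in \cite{BY}. The inequality is
related to the decomposition of limit measures along hyperbolic times used in
\cite{Bu}. Selecting the components of least index is an idea found in
\cite{CMY,Bu,CM}.

\section{Preliminary}

Unless an admissible splitting is specified, $\Lambda\subset\hM$ is a compact
invariant set that meets $S_\sigma$ only for nondegenerate $\sigma$, and
$\N_\Lambda=\E\oplus\F$ is a dominated splitting. This means that the bundles
are continuous and invariant, and that
$\|\psi_t|_\E\|\le Ce^{-\eta t}m(\psi_t|_\F)$ for $t\ge0$ and some $C,\eta>0$,
where $m(A)=\|A^{-1}\|^{-1}$. We assume $p=\dim\F\ge1$ and allow $\E=0$. The
positive and negative parts of a function $f$ are $f^\pm=\max(\pm f,0)$.

\subsection{Lyapunov exponents and observable measures}
Let $\psi_t^*=a_t^{-1}\psi_t$. The limits
\[
\lambda=\lim_{t\to\infty}\frac{\log m(\psi^*_t|_\F)}t,\quad
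\chi=\lim_{t\to\infty}\frac{\log|\det\psi^*_t|_\F|}t,\quad
\lambda_X=\lim_{t\to\infty}\frac{\log a_t}t
\]
exist almost everywhere for every invariant measure on $\Lambda$. They are
constant on orbits, and $\chi\ge p\lambda$. Let $h(y)$ be the entropy, for
$\phi_1$, of the ergodic component of the flow at $y$.

On $M^*$ we have $a_t=\|X\circ\phi_t\|/\|X\|$, so $\lambda_X=0$ almost
everywhere on $M^*$ by recurrence. There the exponents of $\psi^*_t$ and of
$\psi_t$ are those of $D\phi_t$ with one zero removed. By Ruelle's inequality
\cite{Ru}, $h$ is at most the sum of the positive ones. We shall use the
invariant sets
\begin{align*}
R&=\{y\in\Lambda:\lambda(y)>0,\ h(y)<\chi(y)\},\\
H&=\{y\in\Lambda\cap M^*:\lambda(y)>0,
\text{ and all exponents in $\E$ are negative}\}.
\end{align*}

The set $\Obs$ of observable measures is closed. Its complement is a countable
union of open sets $\V$ with $\Leb(B(\Lambda,\V))=0$. Hence $\Obs$ is the
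smallest compact set that contains $\M(x)$ for almost every $x\in B(\Lambda)$.
In particular it consists of invariant measures on $\Lambda$.

\subsection{Singularities and the rescaled metric}
Let $d^*$ be the length distance on $M^*$ given by the norm $\|\cdot\|/\|X\|$,
and let $\hat d$ be the distance on $\hM$ induced by a Riemannian metric on the
unit tangent bundle. Since $DX$ is bounded, the function $\log\|X\|$ and the
inclusion $(M^*,d^*)\to(\hM,\hat d)$ are Lipschitz.

\begin{lemma}\label{sing}
Let $\sigma$ be a nondegenerate singularity.
\begin{enumerate}
\item Every invariant measure on $S_\sigma$ has zero entropy.
\item Every $\mu\in\Obs$ satisfies $\int_{S_\sigma}\lambda_X\,d\mu\le0$.
\end{enumerate}
Moreover, let $U$ be a small neighborhood of $\Lambda$.
\begin{enumerate}
\item[(3)] For each $\rho>0$ there is $\varepsilon>0$ such that $d^*(x,y)<\rho$
whenever $x,y\in U\cap M^*$, $\hat d(x,y)\le\varepsilon$ and
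$\big|\log\|X(x)\|-\log\|X(y)\|\big|\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The flow on $S_\sigma$ is the normalized linear flow of $DX(\sigma)$. By the
Jordan form, each $\omega$-limit set lies in a subspace on which $DX(\sigma)$ is
semisimple with eigenvalues of equal real part. On the sphere of that subspace
the flow is conjugate to a flow of isometries.

(2) Take a continuous $b\colon M\to[0,1]$ equal to $1$ near $\sigma$ and to $0$
near all other singularities. The function $f=b\log\|X\|$ is bounded above on
$M^*$. The difference $f\circ\phi_1-f$ extends to a continuous function $F$ on
$\hM$, equal to $\log a_1$ on $S_\sigma$ and to $0$ on the other spheres. For
$x\in M^*$ the integrals $\int_0^TF(\phi_t x)\,dt$ are bounded above. So
$\int F\,d\mu\le0$ for $\mu\in\M(x)$, and hence for $\mu\in\Obs$. By recurrence
the Birkhoff averages of $F$ vanish almost everywhere on $M^*$. Thus
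$\int F\,d\mu=\int_{S_\sigma}\lambda_X\,d\mu$.

(3) The projection of $\overline U$ to $M$ contains finitely many singularities,
all nondegenerate. Away from them $\|X\|$ is bounded below and the assertion is
clear. In a chart around one of them, the hypotheses give
$\|X(x)-X(y)\|\le C\varepsilon\|X(x)\|$. There $X$ has a Lipschitz inverse, so
$d(x,y)\le C'\varepsilon\|X(x)\|$. For small $\varepsilon$ we have
$\|X\|\ge\|X(x)\|/2$ along the geodesic from $x$ to $y$, and therefore
$d^*(x,y)\le2C'\varepsilon$.
\end{proof}

For $x\in M^*$ and $(v,s)\in\N_x\times\RR$ put
$\Phi_x(v,s)=\phi_s(\exp_x(\|X(x)\|v))$. The next lemma contains Liao's uniform
estimates; compare \cite{GY,WW}.

\begin{lemma}\label{charts}
There is $r_0>0$ such that each $\Phi_x$ is a $2$-bi-Lipschitz $C^1$ embedding
of the $r_0$-ball into $(M^*,d^*)$, whose image contains the ball of radius
$r_0/2$ about $x$. Given $N$, on a smaller ball of radius independent of $x$,
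\[
\Phi_{\phi_N(x)}^{-1}\circ\phi_N\circ\Phi_x(v,s)=(P_x(v),\,s+\tau_x(v)),
\]
where $P_x(0)=0$, $\tau_x(0)=0$ and $DP_x(0)=\psi_N^*|_{\N_x}$. The derivatives
$DP_x$ and $D\tau_x$ are bounded and equicontinuous, uniformly in $x$. They are
uniformly $\alpha$-H\"older if $X$ is $C^{1+\alpha}$.
\end{lemma}

\begin{proof}
Let $\tilde X$ and $\tilde\phi_N$ denote $X$ and $\phi_N$ in exponential charts.
In the coordinates $w\mapsto\exp_x(\|X(x)\|w)$ the vector field has norm one at
$0$ and has derivative $D\tilde X(\|X(x)\|w)$. The map $\phi_N$ has derivative
$a_N(x)^{-1}D\tilde\phi_N(\|X(x)\|w)$. Since $\|X\|$ and $a_N^{-1}$ are bounded,
these derivatives are uniformly bounded and equicontinuous (respectively
H\"older). On a small ball of uniform radius, the norm $\|\cdot\|/\|X\|$ is
close to the Euclidean norm of these coordinates. In them $\Phi_x$ is a flow box
whose derivative at $0$ is an isometry, so the inverse function theorem applies
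with uniform constants. The displayed form holds because $\phi_N$ commutes with
the flow.
\end{proof}

\subsection{Graphs and hyperbolic times}\label{s:graphs}
Let $N$ be an integer so large that $\|\psi_N|_\E\|\le\frac14m(\psi_N|_\F)$ on
$\Lambda$. Put
\[
g=\phi_N,\qquad \xi=\log m(\psi^*_N|_\F),\qquad J=\log|\det\psi_N^*|_\F|.
\]
Extend $\xi$ and $J$ continuously to $\hM$, keeping $|\xi|\le C_0N$ with $C_0$
independent of $N$. Write $J_{i,n}=\sum_{j=i}^{n-1}J\circ g^j$. An integer
$n\ge0$ is a \emph{hyperbolic time} of $x$ if
\[
\sum_{j=i}^{n-1}\xi(g^jx)\ge2(n-i)\qquad\text{for all }0\le i<n.
\]
In particular $0$ is a hyperbolic time.

Extend $\E$ and $\F$ continuously to a neighborhood of $\Lambda$, and let
$\F_x(t)$ be the open ball of radius $t$ in $\F_x$. Given a small $r>0$, a
\emph{graph at $x$} is a set
\[
\{\Phi_x(w+\gamma(w),\vartheta(w)):w\in\Omega\},
\]
where $\Omega\subset\F_x(r)$ is an open neighborhood of $0$, the maps
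$\gamma\colon\Omega\to\E_x$ and $\vartheta\colon\Omega\to(-r,r)$ are $C^1$ and
vanish at $0$, and $\gamma$ is $1$-Lipschitz. For such a graph let $G(w)$ be the
$\F_{gx}$-component of $P_x(w+\gamma(w))$.

Fix $\delta\in(0,1)$. If $x$ is near $\Lambda$ and $r$ is small, then by Lemma
\ref{charts} the map $P_x$ differs from the block diagonal part of $\psi_N^*$ by
a map with arbitrarily small Lipschitz constant. The usual graph transform and
the Lipschitz inverse function theorem therefore give an open neighborhood $U$
of $\Lambda$ and $r>0$ such that, for every graph at a point $x\in U\cap M^*$:
\begin{itemize}
\item[(G1)] $\|G(w)-G(w')\|\ge e^{\xi(x)-\delta}\|w-w'\|$ and
$\big|\log|\det DG|-J(x)\big|\le\delta$.
\item[(G2)] If $\F_x(t)\subset\Omega$, then
$G(\F_x(t))\supset\F_{gx}(e^{\xi(x)-\delta}t)$.
\item[(G3)] The part of the $g$-image of the graph where the $\F$-coordinate and
the time coordinate have size less than $r$ is a graph at $gx$.
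\item[(G4)] Each $DP_x(v)$ acts as a $\frac12$-contraction on slopes, that is,
on linear maps $\F_x\to\E_x$ of norm at most $1$.
\end{itemize}
Choose $\rho>0$ so that, if $x\in U\cap M^*$ and $d^*(x,y)<3\rho$, then
$|J(x)-J(y)|\le\delta$ and the three components of $\Phi_x^{-1}(y)$ have size
less than $r$. Let $U^+=\{x\in M^*:g^jx\in U\text{ for all }j\ge0\}$. Every
point of $B(\Lambda)$ has a forward iterate in $U^+$.

A \emph{test disk} is a smooth open $p$-disk $D\subset U\cap M^*$ which is a
graph at each of its points, with $\vartheta$ $1$-Lipschitz, and with $D\gamma$
$\alpha$-H\"older if $X$ is $C^{1+\alpha}$. Every $z\in U\cap M^*$ has a
neighborhood smoothly foliated by test disks: take the images under $\exp_z$ of
very small disks parallel to $\F_z$. By Fubini, a Borel subset of $U^+$ is
Lebesgue null if it is null in every test disk.

Let $D$ be a test disk and $x\in D\cap U^+$. Starting from $D_0=D$, property
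(G3) defines graphs $D_j$ at $g^jx$, with data
$\Omega_j,\gamma_j,\vartheta_j,G_j$. A point of $D_n$ with coordinate $w_n$ has
preimages in $D_j$, $j\le n$, whose coordinates we call $w_j$. Put
\[
B_n(x,t)=\{y\in D:d^*(g^jx,g^jy)<t\text{ for }0\le j\le n\}.
\]
Then $g^jB_n(x,3\rho)\subset D_j$ for $j\le n$. For $A\subset D$, let
$\vol_i(A)$ be the $p$-dimensional (outer) volume of $g^iA$ in the rescaled
metric. Constants $C,C_1,\dots$ may depend on $N,\delta,r,\rho$, but never on
the disk, the point or the times.

\begin{lemma}\label{volume}
There are $C_1,t_*>0$, and an integer $q(x)\ge1$ for each $x\in D\cap U^+$, with
the following properties. Let $i$ be a hyperbolic time of $x$ and let $n\ge i$.
\begin{enumerate}
\item $\vol_i(B_n(x,3\rho))\le C_1e^{-J_{i,n}(x)+\delta(n-i)}$.
\item If $n\ge q(x)$ is also a hyperbolic time, then
$\Omega_n\supset\F_{g^nx}(t_*)$, the part of $D_n$ over this ball lies in
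$g^nB_n(x,\rho/2)$, and
\[
\vol_i(B_n(x,\rho/2))\ge C_1^{-1}e^{-J_{i,n}(x)-\delta(n-i)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $l$ is a hyperbolic time of $x$, then (G1) gives, for two points of $D_l$,
\begin{equation}\label{back}
\|w_j-w_j'\|\le e^{-(l-j)}\|w_l-w_l'\|\qquad(0\le j\le l).
\end{equation}
The time coordinates satisfy
\begin{equation}\label{shear}
\vartheta_{j+1}(w_{j+1})=\vartheta_j(w_j)+\tau_{g^jx}(w_j+\gamma_j(w_j)).
\end{equation}
Summing \eqref{shear} and using \eqref{back} with $l=i$, we see that
$\vartheta_i$ is $C$-Lipschitz. So the volume on $D_i$ is uniformly comparable
to Lebesgue measure in the coordinate $w_i$. The map
$G_{n-1}\circ\dots\circ G_i$ is injective, and its Jacobian is within a factor
$e^{\delta(n-i)}$ of $e^{J_{i,n}(x)}$. It sends the coordinates of
$g^iB_n(x,3\rho)$ into $\F_{g^nx}(r)$. This proves (1).

For (2), choose $q(x)$ with $\F_x(re^{-q(x)})\subset\Omega_0$. For $t_*<r$ put
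\[
t_j=t_*\exp\Big(-\sum_{l=j}^{n-1}(\xi(g^lx)-\delta)\Big)\le t_*e^{-(n-j)}.
\]
We claim that $\F_{g^jx}(t_j)\subset\Omega_j$, and that each $w_j$ in this ball
has $\|w_l\|<t_l$ for all $l\le j$. This holds for $j=0$. It passes from $j$ to
$j+1$ by (G2) and (G3), because by \eqref{shear} the new time coordinate has
size at most $C\sum_l t_l\le2Ct_*$, which is less than $r$ for small $t_*$. The
same bounds show that these orbits stay $\rho/2$-close to that of $x$ if $t_*$
is small. The Jacobian estimate now gives the lower bound.
\end{proof}

\section{Existence of SRB measures}

In this section $X$ is $C^1$. For $Z\subset\hM$, let $\fr(x,Z)$ be the upper
density of the set of hyperbolic times $n$ of $x$ such that $g^nx\in Z$. It
depends on $N$, and $\fr(gx,Z)\ge\fr(x,Z)$. We begin with a lower and an upper
bound for this frequency.

\begin{lemma}\label{select}
Let $\mu$ be an invariant probability on $\Lambda$, and let
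$I\subset\{\lambda>0\}$ be an invariant set with
$\int_I\lambda\,d\mu>\int\lambda^-d\mu$. There is $\theta\in(0,1)$ such that the
following holds for all large $N$. If $Z$ is open and
$\mu(I\setminus Z)<2\theta$, then $\mu$ has a neighborhood $\V$ such that, for
every $x\in B(\Lambda,\V)$, the set
$\{s\in[0,N]:\fr(\phi_sx,Z)\ge2\theta\}$ has positive length.
\end{lemma}

\begin{proof}
Put $4c=\int_I\lambda\,d\mu-\int\lambda^-d\mu$ and $2\theta=c/C_0$. As
$N\to\infty$, the functions $\xi/N$ converge boundedly almost everywhere to
$\lambda$. So for large $N$ we have $cN\ge2$ and
$\int_I\xi^+d\mu-\int\xi^-d\mu>3cN$. Since $\mu(I\setminus g^{-1}Z)<2\theta$,
\[
\int_{g^{-1}Z}\xi^+d\mu-\int\xi^-d\mu>2cN.
\]
Choose a continuous $\zeta$ with $0\le\zeta\le1_{g^{-1}Z}$ such that
$\xi'=\zeta\xi^+-\xi^-$ has $\int\xi'd\mu>2cN$. Let
$\V=\{\nu:\int\xi'd\nu>2cN\}$. For $x\in B(\Lambda,\V)$, Fatou's lemma gives
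\[
2cN<\limsup_{T\to\infty}\frac1T\int_0^T\xi'(\phi_tx)\,dt
\le\frac1N\int_0^N\limsup_{n\to\infty}\frac1n\sum_{j<n}\xi'(g^j\phi_sx)\,ds.
\]
So for a set of $s$ of positive length, $y=\phi_sx$ satisfies
$\sum_{j<n}\xi'(g^jy)>2cNn$ for infinitely many $n$. For each such $n$, Pliss'
lemma \cite[Lemma 3.1]{ABV} gives at least $cn/(C_0-c)\ge2\theta n$ integers
$l\in[1,n]$ with
\[
\sum_{j=i}^{l-1}\xi'(g^jy)\ge cN(l-i)\qquad\text{for all }0\le i<l.
\]
These are hyperbolic times of $y$, because $\xi'\le\xi$. Also
$\xi'(g^{l-1}y)>0$, which forces $g^ly\in Z$.
\end{proof}

\begin{proposition}\label{rare}
Let $\mu$ be an invariant probability on $\Lambda$ and let $\theta\in(0,1)$. For
all large $N$ there is an open set $Z$ with $\mu(R\setminus Z)<\theta$ such that
$\fr(x,Z)<\theta$ for Lebesgue almost every $x\in B(\Lambda)$.
\end{proposition}

\begin{proof}
Take $N$ so large that $R_N=R\cap\{N(\chi-h)>4\}$ satisfies
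$\mu(R\setminus R_N)<\theta/2$. Put $\delta=\theta/20$. Fix $U,r,\rho,C_1$ as in
\S\ref{s:graphs}, and $\varepsilon$ as in Lemma \ref{sing}(3). A large integer
$L$ will be chosen last, independently of any test disk.

\smallskip\noindent\emph{Step 1: the set $Z$.}
Let $\mathcal Q$ be a finite partition of $\hM$ into sets with $\mu$-null
boundary and diameter less than $\varepsilon$, on each of which $\log a_N$
oscillates by at most $\varepsilon$ and $J$ by at most $1$. Let
$\mathcal Q_L=\bigvee_{j=0}^Lg^{-j}\mathcal Q$. Call an atom $Q\in\mathcal Q_L$
\emph{heavy} if
\[
\sup_Qe^{-J_{0,L}}\le e^{-3L}\mu(Q),
\]
and let $Z$ be the union of the interiors of the heavy atoms.

The $g$-ergodic components of an ergodic measure of the flow are images of one
another under the flow, so they have equal entropy. The
Shannon--McMillan--Breiman theorem therefore gives, for $\mu$-almost every $y$,
\[
\lim_{L\to\infty}-\frac1L\log\mu(\mathcal Q_L(y))\le Nh(y).
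\]
Moreover $J_{0,L}(y)/L\to N\chi(y)$, and $J_{0,L}$ oscillates by at most $L$ on
each atom. So for almost every $y\in R_N$ the atom $\mathcal Q_L(y)$ is heavy
for all large $L$. Hence $\mu(R\setminus Z)<\theta$ when $L$ is large.

We claim that, for large $L$, every set $S\subset Z\cap U^+$ of $d^*$-diameter
at most $2\rho$ has a finite partition $\{S_b\}$ such that
\begin{equation}\label{thin}
\begin{gathered}
d^*(g^jy,g^jy')<\rho\quad\text{for }y,y'\in S_b,\ 0\le j\le L,\\
\sum_b\sup_{S_b}e^{-J_{0,L}}\le e^{-L}.
\end{gathered}
\end{equation}
Sort the points $y\in S$ by their atom of $\mathcal Q_L$ and by the integers
$k_j=\lfloor\varepsilon^{-1}\log\|X(g^jy)\|\rfloor$, $0\le j\le L$. The first
property follows from Lemma \ref{sing}(3). As $\log\|X\|$ is Lipschitz for
$d^*$, the number of values of $k_0$ is at most a constant $C_\varepsilon$. Next,
\[
\log\|X(g^{j+1}y)\|=\log\|X(g^jy)\|+\log a_N(g^jy),
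\]
so the atom and $k_j$ leave at most three values for $k_{j+1}$. The sum in
\eqref{thin} is thus at most $C_\varepsilon3^Le^{-3L}\le e^{-L}$.

\smallskip\noindent\emph{Step 2: visits at prescribed times.}
Fix a test disk $D$, an integer $q\ge1$, and times $q\le n_1<\dots<n_k\le n$
with gaps at least $L$. Put $n_0=0$. Let $Y$ be the set of $x\in D\cap U^+$ with
$q(x)\le q$ such that, for $1\le l\le k$, the time $n_l$ is hyperbolic and
$g^{n_l}x\in Z$. We show that
\begin{equation}\label{visits}
\vol_0(Y)\le\vol_0(D)\,e^{L+3\delta n}\big(C_1^2e^{-(1-\delta)L}\big)^k.
\end{equation}

We construct nested partitions of $Y$ into weighted pieces. The only piece of
level $0$ is $Y$, with weight $W(Y)=1$. Let $A$ be a piece of level $l<k$.
Choose a maximal set $E\subset A$ such that $y'\notin B_{n_{l+1}}(y,\rho)$ for
distinct $y,y'\in E$. The balls $B_{n_{l+1}}(y,\rho/2)$, $y\in E$, are disjoint.
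Let $T$ be their union. By Lemma \ref{volume}(2), $E$ is finite and
\begin{equation}\label{children}
\sum_{y\in E}e^{-J_{n_l,n_{l+1}}(y)}
\le C_1e^{\delta(n_{l+1}-n_l)}\vol_{n_l}(T).
\end{equation}
Partition $A$ into sets $A_y$, $y\in E$, with
$y\in A_y\subset B_{n_{l+1}}(y,\rho)$. These are the pieces of level $l+1$. We
call $y$ the center of $A_y$ and put $W(A_y)=W(A)e^{-J_{n_l,n_{l+1}}(y)}$.

For $l=0$ we use $\vol_0(T)\le\vol_0(D)$. For $l\ge1$, any two points of $A$
stay $2\rho$-close up to time $n_l$, so \eqref{thin} applies to $S=g^{n_l}A$.
Pick $y_b\in A$ with $g^{n_l}y_b\in S_b$. Since $n_{l+1}\ge n_l+L$, we have
$T\subset\bigcup_bB_{n_l+L}(y_b,3\rho)$. Lemma \ref{volume}(1) and \eqref{thin}
give
\[
\vol_{n_l}(T)\le C_1e^{\delta L}e^{-L}.
\]
By \eqref{children}, the total weight of level $k$ is then at most
\[
C_1\vol_0(D)\,e^{\delta n}\big(C_1^2e^{-(1-\delta)L}\big)^{k-1}.
\]
The center $y$ of a piece $A$ of level $k$ stays $\rho$-close, up to time $n_l$,
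to the center of its ancestor of level $l$. Hence
$e^{-J_{0,n_k}(y)}\le e^{\delta n}W(A)$, and Lemma \ref{volume}(1) gives
$\vol_0(A)\le C_1e^{2\delta n}W(A)$. Summing over $A$ proves \eqref{visits}.

\smallskip\noindent\emph{Step 3: summing over the times.}
Suppose that $x\in D\cap U^+$, $q(x)\le q$ and $\fr(x,Z)\ge\theta$. For
infinitely many $n$, at least $\theta n/2$ hyperbolic times in $[q,n]$ are
visits to $Z$. Among them we can select $k=\lceil\theta n/(2L)\rceil$ with gaps
at least $L$. The number of possible selections is at most
$\binom nk\le(2eL/\theta)^k$. Take $L$ so large that
\[
(2eL/\theta)\,C_1^2e^{-(1-\delta)L}\le e^{-L/2}.
\]
By \eqref{visits}, the points that admit such a selection for a given $n$ have
volume at most $\vol_0(D)e^{L}e^{(3\delta-\theta/4)n}$. This is summable in $n$.
By Borel--Cantelli, and since $q$ is arbitrary, $\fr(x,Z)<\theta$ for almost
every $x\in D\cap U^+$. The same then holds for Lebesgue almost every point of
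$U^+$, and hence of $B(\Lambda)$.
\end{proof}

\begin{theorem}\label{ineq}
Every observable measure $\mu$ satisfies
\[
\int_{\{\lambda>0,\ h<\chi\}}\lambda\,d\mu\le\int\lambda^-\,d\mu.
\]
\end{theorem}

\begin{proof}
Suppose not. Apply Lemma \ref{select} with $I=R$ to get $\theta$. For a large
$N$, take $Z$ from Proposition \ref{rare} and then $\V$ from Lemma \ref{select}.
By Fubini, almost every $x\in B(\Lambda)$ satisfies $\fr(\phi_sx,Z)<\theta$ for
almost every $s$. Thus $B(\Lambda,\V)$ is null, and $\mu$ is not observable.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Consider an admissible splitting, and put $\F^i=\N^1\oplus\dots\oplus\N^i$ and
$\F^0=0$. Let $\mu$ be unmixed. By domination, almost every regular component of
$\mu$ has an \emph{index} $i\in\{0,\dots,k\}$: its exponents are positive in
$\F^i$ and non-positive in the other bundles. Since $\M(x)\subset\Obs$ for
almost every $x\in B(\Lambda)$, Theorem \ref{A} follows from the next statement.

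\begin{theorem}\label{least}
Let $\mu$ be observable and unmixed. Then $\mu(M^*)>0$. If $i$ is the least
index that has positive weight, then almost every component of index $i$ is an
SRB measure. If $i\ge1$, then $\mu$ is regular.
\end{theorem}

\begin{proof}
Components of index $0$ have no positive exponent, so they are SRB by Ruelle's
inequality. If they have positive weight we are done. Assume that they do not.

First take $\F=\F^1$, so that $\lambda>0$ almost everywhere on $M^*$. Let
$S=\Lambda\setminus M^*$. By Lemma \ref{sing}(1), almost every point of $S$ with
$\lambda>0$ belongs to $R$. Theorem \ref{ineq} then gives
$\int_S\lambda\,d\mu\le0$. On the other hand, admissibility implies
$\lambda+(\kappa+1)\lambda_X>0$ on $\Lambda\cap S_\sigma$. As $\kappa+1\ge0$,
Lemma \ref{sing}(2) shows that
\[
\int_{S_\sigma}\lambda\,d\mu
\ge\int_{S_\sigma}\big(\lambda+(\kappa+1)\lambda_X\big)\,d\mu>0
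\qquad\text{whenever }\mu(S_\sigma)>0.
\]
Only finitely many spheres meet $\Lambda$, so $\mu(S)=0$.

Now take $\F=\F^i$. Then $\lambda>0$ almost everywhere, and Theorem \ref{ineq}
gives $\mu(R)=0$. That is, $h\ge\chi$ almost everywhere. For a component of
index $i$, the number $\chi$ is the sum of the positive exponents, and Ruelle's
inequality gives $h=\chi$.
\end{proof}

\section{The existence and finiteness of physical measures}

From now on $X$ is $C^{1+\alpha}$, except in the first assertion of Corollary
\ref{D}. In \S\ref{s:phys} we give a condition under which an observable measure
is physical and isolated in $\Obs$. In \S\ref{s:finite} we deduce Theorem
\ref{B} and the corollaries by compactness.

\subsection{The existence of physical measures}\label{s:phys}
We use the following facts about the diffeomorphism $\phi_1$ and a regular
ergodic hyperbolic measure $\nu$ of the flow.
\begin{itemize}
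\item[(P1)] If $\nu$ is SRB and has a positive exponent, its conditional
measures on unstable manifolds are absolutely continuous (\cite{LY}, and
\cite{Br} for class $C^{1+\alpha}$).
\item[(P2)] Almost every point lies in a compact Pesin block, on which the local
stable manifolds vary continuously in the $C^1$ topology. The holonomy along
them between nearby transversals is absolutely continuous. Its Jacobian is
bounded above and below in terms of the block, the $C^{1+\alpha}$ size of the
transversals and their angle with the leaves (\cite[Section 8.6]{BP},
\cite{PS}).
\item[(P3)] Consequently, if $\nu$ is SRB then it is physical. In particular
there are at most countably many such measures.
\end{itemize}

Keep the notation of \S\ref{s:graphs}.

\begin{lemma}\label{distortion}
There is $C_2$ with the following property. Let $n$ be a hyperbolic time of
$x\in D\cap U^+$. Then the Jacobian of $w_0\mapsto w_n$ varies by a factor at
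most $C_2$ on $g^{-n}D_n$. If $n$ is large enough, depending on $D$ and $x$, the
$\alpha$-H\"older constant of $D\gamma_n$ is at most $C_2$.
\end{lemma}

\begin{proof}
For two points of $D_n$ put $\Delta_j=\|D\gamma_j(w_j)-D\gamma_j(w'_j)\|$. By
(G4) and Lemma \ref{charts},
\[
\Delta_{j+1}\le\tfrac12\Delta_j+C\|w_j-w_j'\|^\alpha.
\]
With \eqref{back} and $\Delta_0\le2$, this gives $\sum_{j\le n}\Delta_j\le C$.
It also gives $\Delta_n\le(2^{-n}b+C)\|w_n-w_n'\|^\alpha$, where $b$ is the
H\"older constant of $D\gamma_0$. Finally, the values of $\log|\det DG_j|$ at
$w_j$ and $w_j'$ differ by at most $C(\Delta_j+\|w_j-w_j'\|^\alpha)$, and the
sum of these numbers is bounded.
\end{proof}

\begin{lemma}\label{capture}
Let $\nu$ be an ergodic SRB measure with $\nu(H)=1$. For $\nu$-almost every $z$
there are an open neighborhood $O_z\subset U\cap M^*$ and $c_z>0$ with the
following property. Consider a graph over $\F_x(t_*)$ at a point $x\in O_z$,
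such that $D\gamma$ has H\"older constant at most $C_2$. Then the coordinates
$w$ of its points in $B(\nu)$ form a set of Lebesgue measure at least $c_z$.
\end{lemma}

\begin{proof}
Up to a null set, $\nu$ is carried by countably many compact sets
$P\subset B(\nu)$, each inside a Pesin block. By (P1), for almost every $z\in P$
the set $P$ has positive leaf volume in every neighborhood of $z$ in
$W^u_{\rm loc}(z)$. The set $P'=\phi_{[-1,1]}(P)$ also lies in $B(\nu)$ and in a
Pesin block. It has positive volume in every neighborhood of $z$ in the
$(p+1)$-disk $T$ obtained by flowing $W^u_{\rm loc}(z)$ for a short time.

For a graph as in the statement put
$\Sigma=\Phi_x(\operatorname{graph}\gamma\times(-t_*,t_*))$. For $x$ near $z$,
these $(p+1)$-disks have uniform size and uniformly bounded $C^{1+\alpha}$
geometry. Their tangent spaces contain $X$ and, in the chart, project to
subspaces of slope at most $1$ over $\F_x$. The stable space of $z$ projects
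isomorphically onto $\E_z$. So near $z$ the disks $\Sigma$ are uniformly
transverse to that stable space and have complementary dimension. Hence, if
$O_z$ is small, the local stable manifolds of all points of $P'\cap T\cap O_z$
cross every such $\Sigma$, with angles bounded below. These manifolds lie in
$B(\nu)$. By (P2), the volume of $\Sigma\cap B(\nu)$ is bounded below
independently of the graph. The lemma follows because $B(\nu)$ is invariant
under the flow.
\end{proof}

\begin{lemma}\label{density}
Let $O$ be a finite union of sets $O_z$, associated with measures
$\nu_1,\dots,\nu_l$. Lebesgue almost every $x\in B(\Lambda)$ that visits $O$ at
infinitely many hyperbolic times belongs to $\mathcal B=\bigcup_jB(\nu_j)$.
\end{lemma}

\begin{proof}
Let $D$ be a test disk and let $A$ be a compact set of points of
$(D\cap U^+)\setminus\mathcal B$ with infinitely many such visits. It suffices
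to show that $\vol_0(A)=0$. Let $n$ be a large hyperbolic time of $x\in A$ with
$g^nx\in O$. Lemmas \ref{volume}(2), \ref{distortion} and \ref{capture} give
\begin{equation}\label{portion}
\vol_0(B_n(x,\rho)\cap\mathcal B)\ge c\vol_0(B_n(x,3\rho)),
\end{equation}
with $c>0$ independent of $x$ and $n$. By \eqref{back}, these open balls shrink
to $x$ as $n$ grows.

Let $A'\supset A$ be open in $D$. Cover $A$ by finitely many balls
$B_n(x,\rho)\subset A'$ satisfying \eqref{portion}. Go through them in order of
increasing $n$, and keep each ball that misses those already kept. A discarded
ball meets a kept ball $B_n(x,\rho)$ whose time $n$ is no larger, so it lies in
$B_n(x,3\rho)$. Summing \eqref{portion} over the kept balls gives
$c\vol_0(A)\le\vol_0(A'\setminus A)$. The right side can be made arbitrarily
small.
\end{proof}

Call $\mu\in\Obs$ \emph{absorbing} if it is an ergodic hyperbolic SRB measure
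and has an open neighborhood $\V$ such that almost every point of
$B(\Lambda,\V)$ lies in $B(\mu)$. A regular measure has only one lift to $\hM$,
so $\M(x)=\{\mu\}$ on $B(\mu)$. Thus $B(\Lambda,\V\setminus\{\mu\})$ is null,
and an absorbing measure is isolated in $\Obs$.

\begin{theorem}\label{absorb}
If $\mu$ is observable and $\int_{R\cup H}\lambda\,d\mu>\int\lambda^-d\mu$, then
$\mu$ is absorbing and $\mu(H)=1$.
\end{theorem}

The hypothesis holds if $\lambda>0$ almost everywhere and $\mu(H)>0$. For
diffeomorphisms, basin covering in that case is \cite[Theorem B]{CM}.

\begin{proof}
Take $\theta$ from Lemma \ref{select} with $I=R\cup H$. For a large $N$, take
$Z$ from Proposition \ref{rare}. By Ruelle's inequality, the components of $\mu$
carried by $H\setminus R$ are hyperbolic SRB measures, and by (P3) there are
countably many. Their sets $O_z$ cover $\mu$-almost all of $H\setminus R$. So
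some finite union $O$ of these sets, associated with $\nu_1,\dots,\nu_l$,
satisfies $\mu(H\setminus(R\cup O))<\theta$. Apply Lemma \ref{select} to
$Z\cup O$ to get $\V$.

By Fubini, for almost every $x\in B(\Lambda,\V)$ there is $s$ such that
$y=\phi_sx$ avoids the null sets of Proposition \ref{rare} and Lemma
\ref{density}, and satisfies $\fr(y,Z\cup O)\ge2\theta$. Then
$\fr(y,O)>\theta$. So $y$, and therefore $x$, lies in some $B(\nu_j)$. Since
$\mu$ is observable, it must be one of the $\nu_j$. Removing the others from
$\V$ shows that $\mu$ is absorbing.
\end{proof}

\subsection{The finiteness of physical measures}\label{s:finite}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\mu$ be observable and unmixed, with no non-hyperbolic SRB components. We
claim that $\mu$ is absorbing. Let $i$ be as in Theorem \ref{least}. Almost all
components of index $i$ are SRB, and hence hyperbolic.

If $i\ge1$, take $\F=\F^i$. Then $\lambda>0$ almost everywhere and $\mu(H)>0$,
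so Theorem \ref{absorb} applies.

If $i=0$, choose $z\in\operatorname{supp}\mu$ typical for a hyperbolic component
$\nu$ of index $0$. The local stable manifold of $z$ is a hypersurface
transverse to $X$, so $B(\nu)$ contains an open neighborhood $O$ of $z$. The set
$\V=\{\mu':\mu'(O)>0\}$ is an open neighborhood of $\mu$, and
$B(\Lambda,\V)\subset B(\nu)$. Hence $\mu=\nu$, and the claim follows.

There are at most countably many absorbing measures. So for almost every
$x\in B(\Lambda)$ we have $\M(x)\subset\Obs$, and $x\in B(\mu)$ whenever
$\mu\in\M(x)$ is absorbing. With the claim, this proves (1). Under the
hypothesis of (2), every element of the compact set $\Obs$ is absorbing, and
hence isolated. So $\Obs$ is finite, and (2) follows.
\end{proof}

\begin{remark}\label{source}
In the setting of \cite{MYZ}, the attractor has no singularity and the splitting
projects to a dominated splitting $\N^s\oplus\N^c\oplus\N^u$. The Gibbs
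$u$-states form a compact set that contains $\M(x)$ for almost every $x$
\cite{CYZ}, so it contains $\Obs$. If $E^c$ is Gibbs sectional expanding, their
exponents in $\N^c$ are positive \cite[Lemma 4.2]{MYZ}. Thus Theorem \ref{B}(2)
applies.
\end{remark}

\begin{remark}\label{diffeo}
For a diffeomorphism $f$, read $\N=TM$, $\psi_n^*=Df^n$, $\Phi_x=\exp_x$ and
$d^*=d$. Omit the time coordinate, Lemma \ref{sing} and the integers $k_j$, and
replace the integral over $s\in[0,N]$ by a sum. The proofs of Theorems \ref{A}
and \ref{B} are otherwise unchanged.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C}]
By definition \cite[Section 2.2]{CWYZ}, each chain recurrence class is a
hyperbolic singularity, a hyperbolic periodic orbit, or a multi-singular
hyperbolic set $K$ with the following properties.
\begin{itemize}
\item[(i)] Over $K\cap M^*$ there is a dominated splitting $\N^s\oplus\N^u$ into
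nonzero bundles. Every regular ergodic measure has negative exponents in $\N^s$
and positive exponents in $\N^u$.
\item[(ii)] Each singularity $\sigma\in K$ has an invariant splitting
$E^{ss}\oplus E^c\oplus E^{uu}$, with dimensions $\dim\N^s$, $1$, $\dim\N^u$.
The exponent $\lambda^c$ of $E^c$, the largest exponent $\lambda^{ss}$ of
$E^{ss}$ and the smallest exponent $\lambda^{uu}$ of $E^{uu}$ satisfy
$0<|\lambda^c|<\min(-\lambda^{ss},\lambda^{uu})$. One of $W^{ss}(\sigma)$ and
$W^{uu}(\sigma)$ meets $K$ only at $\sigma$.
\end{itemize}
The maximal invariant set in a small neighborhood of a class is of the same type
\cite[Theorems A and B]{CdLYZ}. Chain equivalence is a closed relation on the
compact chain recurrent set. So finitely many of these maximal invariant sets
contain all the classes, and each $\omega$-limit set lies in one of them. A
hyperbolic singularity or periodic orbit is a sink or attracts a null set. It
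remains to treat one set $K$ satisfying (i) and (ii).

The stable manifolds of the singularities in $K$ are null sets. Let $\Gamma$ be
the set of all other points $x$ with $\omega(x)\subset K$. Let $\Lambda$ be the
closure of the union of their $\omega$-limit sets in $\hM$, so that
$\Gamma\subset B(\Lambda)$. Put $V_\sigma=E^c\oplus E^{uu}$ if $\lambda^c<0$,
and $V_\sigma=E^{ss}\oplus E^c$ if $\lambda^c>0$. We claim that
$\Lambda\cap S_\sigma\subset V_\sigma$. The argument is of the kind used in
\cite{LGW,BdL}.

Let $(\sigma,u)\in\Lambda$ and fix a small ball around $\sigma$. There are
points $y_n\to(\sigma,u)$ that lie arbitrarily far along forward orbits of
$\Gamma$. These orbits leave the ball at arbitrarily large times. So we may
assume that the passage of $y_n$ through the ball has entry and exit points
within distance $1/n$ of $K$. Their limits show that both $W^s(\sigma)$ and
$W^u(\sigma)$ meet $K\setminus\{\sigma\}$.

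Suppose that $\lambda^c<0$. Then $W^u(\sigma)=W^{uu}(\sigma)$, so
$W^{ss}(\sigma)\cap K=\{\sigma\}$ by (ii). If $u\notin V_\sigma$, its backward
orbit accumulates on $E^{ss}$, and we may assume $u\in E^{ss}$. Then $X(y_n)$
lies in a narrow cone around $E^{ss}$ that is backward invariant in the ball.
Hence $X$ lies in this cone from the entry point up to $y_n$. A limit $z$ of the
entry points has its whole forward orbit in the ball and tangent to the cone.
Thus $z\in W^{ss}(\sigma)\cap K\setminus\{\sigma\}$, a contradiction. For
$\lambda^c>0$, argue in the same way with the exit points. This proves the
claim.

The splitting in (i) extends to the closure of $\Lambda\cap M^*$. Over
$\Lambda\cap S_\sigma$, the flow $\psi_t$ is the quotient action on
$T_\sigma M/\RR u$. By the claim it has the dominated splitting
\[
E^{ss}\oplus(V_\sigma/\RR u)\ \text{ if }\lambda^c<0,\qquad
(V_\sigma/\RR u)\oplus E^{uu}\ \text{ if }\lambda^c>0.
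\]
A dominated splitting with given dimensions is unique, so these splittings agree
on overlaps and define one over $\Lambda$. It is admissible. If $\lambda^c<0$,
take $\kappa=1$, since $\lambda^c+\lambda^{uu}>0$ means that areas in $V_\sigma$
are expanded. If $\lambda^c>0$, take $\kappa=0$. By (i), all invariant measures
are unmixed and all regular ones are hyperbolic. Theorem \ref{B}(2) finishes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Let $\Lambda=\{(x,u)\in\hM:x\in K,\ u\in E^{cu}_x\}$. Let $\E$ be the projection
of $E^{ss}$ to $\N$, and let $\F=E^{cu}\cap u^\perp$. We have
$m(\psi_t|_\F)\ge m(D\phi_t|_{E^{cu}})$ and
$\|\psi_t|_\E\|\le C\|D\phi_t|_{E^{ss}}\|$. So $\E\oplus\F$ is dominated, and
$\psi_t$ contracts $\E$. Together with Lemma \ref{sing}(1), this gives
\begin{equation}\label{all}
R\cup H=\{\lambda>0\}\qquad\text{modulo every invariant measure.}
\end{equation}

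Let $x\in M^*$ have $\omega(x)\subset K$, and extend the splitting continuously
near $K$. If the direction of $X(\phi_tx)$ does not tend to $E^{ss}$, then the
contraction of the cones around $E^{cu}$ makes it tend to $E^{cu}$, and
$x\in B(\Lambda)$. If it tends to $E^{ss}$, the speed decays exponentially. The
orbit then converges to a singularity $\sigma$ at the rate of $E^{ss}_\sigma$,
so $x$ lies in the null set $W^{ss}(\sigma)$. Thus almost every point of
$\Gamma_c$ is in $B(\Lambda)$.

Let $\mathcal C$ be the set of measures $\mu=\int_0^1(\phi_s)_*\mu_0\,ds$, where
$\mu_0$ is a $\phi_1$-invariant probability on $\Lambda$ with
$\int\beta\,d\mu_0\le-c$. This set is compact, and $\M(x)$ meets
$\mathcal C\cap\Obs$ for almost every $x\in\Gamma_c$. For a unit vector
$v\in\F$,
\[
a_1^2\,\|\psi_1^*v\|=\|D\phi_1u\wedge D\phi_1v\|\ge e^{-\beta}.
\]
So $\int(\lambda+2\lambda_X)\,d\mu\ge c$ for $\mu\in\mathcal C$. By Lemma
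\ref{sing}(2), every $\mu\in\mathcal C\cap\Obs$ has $\int\lambda\,d\mu\ge c$.

If $X$ is $C^1$, then \eqref{all} and Theorem \ref{ineq} give
$\mu(H\setminus R)>0$ for such a $\mu$. The components carried by $H\setminus R$
are hyperbolic SRB measures with entropy $\chi>0$. If $X$ is $C^{1+\alpha}$,
then by \eqref{all} and Theorem \ref{absorb} every element of the compact set
$\mathcal C\cap\Obs$ is absorbing and is carried by $H$. This set is therefore
finite, and the basins of its elements cover almost all of $\Gamma_c$.
\end{proof}

\end{document}
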